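\documentclass[a4paper,11pt,oneside]{book}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathrm K}
\newcommand{\Sm}{{\textstyle\bigwedge}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator*{\colim}{colim}

\title{Red-shift for Smash Powers over Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

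\begin{document}
\maketitle

\chapter*{Preface}
\section*{Introduction}

Fix a prime $p$, and let a compact Lie group $G$ of rank $r\geq1$ act freely on a
nonempty finite complex $X$. The smash power $\Sm_XH\F_p$ is a wedge of
Eilenberg--Mac\,Lane spectra, and no Morava $K$-theory of finite height sees it. We
prove that its homotopy fixed points are seen by exactly the first $r$ of them,
$K(0),\dots,K(r-1)$.

The first example is the circle acting on itself. Then $\Sm_{\T}H\F_p$ is topological
Hochschild homology, with homotopy ring $\F_p[\mu]$. In the homotopy fixed point
spectral sequence $p$ is represented by $t\mu$, where $t$ is the Euler class. Since
$\mu$ is not nilpotent, neither is $p$, and one circle has taken us out of
characteristic $p$.

The idea that every further circle should add one chromatic level is a main motivation
for the study of smash powers by Brun, Carlsson, Douglas, Dundas and Stolz
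\cite{BCD,CDD,BDS}. The general prediction is due to Rognes, who calls it \emph{higher
redshift} \cite[last section]{R}: for a Lie group $G$ of rank $r$, passing from $A$ to
$(\Sm_GA)^{hG}$ or to $(\Sm_GA)^{tG}$ should raise the height by $r$. He reports tests
for $A=H\F_p$, with $G$ a small torus, $SO(3)$ or $S^3$.

Tori are now understood. Veen \cite{V} showed that $v_{r-1}$ is nonzero in
$k(r-1)_*(\Sm_{\T^r}H\F_p)^{h\T^r}$ when $p\geq5$ and $r\leq p$; see also Fang
\cite{F}. Zha \cite{Z1,Z2} has recently determined the height of
$(\Sm_{\T^r}A)^{h\T^r}$ for all $p$-local connective $A$, using relative topological
Hochschild homology and Wilson spaces. For algebraic K-theory itself, the shift by one
is a theorem \cite{BSY,CMNN,LMMT}.

These results rest on a torus being a product of circles. If $G$ is simply connected,
the inclusion of its maximal torus is null-homotopic, so all the classes $\mu$ that come
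from circles vanish in $\Sm_GH\F_p$. The shift must then have another explanation.

Our main result, Theorem~\ref{main}, is that
\[
 \hgt\,(\Sm_XA)^{hG}\;=\;\hgt\,(\Sm_XA)^{tG}\;=\;\hgt A+r
\]
for all $G$ and $X$ as above and \emph{all} primes, when $A$ is $H\F_p$ or $H\Z$. The
same holds for every nonzero connective commutative ring spectrum in which $p$ is
nilpotent, and for the iterated algebraic K-theory of all these rings. This proves
Rognes' prediction for every compact Lie group in characteristic $p$, and along the
towers $\K^{(m)}(\F_p)$ and $\K^{(m)}(\Z)$, which pass through every height. We do not
claim it for arbitrary $A$.

The proof sets the geometric diagonal against the $p$-series. We map $H\F_p$ to a
quotient $B/\tau$ of a commutative ring spectrum $B$ in which $v_h$ is a unit times
$\tau^{p^h}$, where $h=r-1$. The smash power of $B/\tau$ relative to $B$ is assembled
from symmetric powers $Y_J(X)$, and modulo $\tau^{J+1}$ only the finite complex $Y_J(X)$
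matters. Let $V$ be the $p$-torsion of a maximal torus. After inverting Euler classes
only the $V$-fixed points remain, and the diagonal identifies them:
\[
 Y_J(X)^V\cong Y_j(X/V),\qquad J+1=p^r(j+1).
\]
On the other hand, the $p$-series shows that $\tau^{p^h\nu(j)}$ extends to a cohomology
class on $Y_j(X/V)$, where $\nu(j)=j+\lfloor j/p\rfloor+\lfloor j/p^2\rfloor+\cdots$.
This exponent does not depend on $X$. It follows that $\tau^M$ is nonzero in the
homotopy fixed points as soon as $M<p^r(j+1)-p^h\nu(j)$. The right hand side is
unbounded because the rank exceeds the height. At $p=2$ it grows only logarithmically,
so no constant may be wasted along the way.

Several ingredients are borrowed. In rank one the estimate is Legendre's formula as it
appears in the divided power envelope of $p$. The special role of the $p^n$-th symmetric
powers goes back to Nakaoka \cite{N}. The filtration used to build $B$ is an application
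of the even filtration of Hahn, Raksit and Wilson \cite{HRW}. Counting roots of the
$p$-series after inverting Euler classes is familiar from Hopkins, Kuhn and Ravenel
\cite{HKR}. The upper bound on the height is a short deduction from \cite{CMNN,LMMT},
and for tori it is in \cite{Z1}. The lower bound is the new part. It uses neither
B\"okstedt's calculation nor the known case of tori.

\section*{Organization}

Chapter~\ref{ch:sym} treats symmetric powers and proves the extension result,
Proposition~\ref{extend}. In Chapter~\ref{ch:mu} we construct $B$ from a filtration of
complex cobordism. Chapter~\ref{ch:fix} contains the facts about Euler classes that we
need. In Chapter~\ref{ch:red} we put these together, first for a torus acting on a
manifold and then in general.

\section*{Notation}
\begin{enumerate}
\item Spectra are treated homotopy coherently, and \emph{commutative} means $E_\infty$.
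A spectrum with $G$-action is a functor on $BG$. If no action is mentioned, it is
trivial. We often omit $\Sigma^\infty$. The circle group is $\T$.

\item For a commutative $C$-algebra $A$, we write $\Sm_X^CA$ for the tensor of $A$ with
the space $X$ in commutative $C$-algebras, and we drop $C$ if it is the sphere spectrum
$\Sp$. If $G$ acts on $X$ and on the commutative $C$-algebra $R$, then equivariant
$C$-algebra maps $\Sm_X^CA\to R$ correspond to $C$-algebra maps $A\to F(X_+,R)^{hG}$.
The same holds for $\N$-graded spectra, whose grading we call \emph{weight}.

\item $\Sp[\tau]=\Sigma^\infty_+\N$. Its quotients $\Sp[\tau]/\tau^n$ are suspension
spectra of based commutative monoids, hence commutative $\Sp[\tau]$-algebras. We set
$M/\tau^n=M\wedge_{\Sp[\tau]}\Sp[\tau]/\tau^n$.

\item For $n\geq1$, $K(n)$ is Morava $K$-theory, and $K(0)=\Sp[1/p]$. The \emph{height}
$\hgt M$ is the supremum of the $n$ with $K(n)\wedge M\not\simeq0$, or $-1$ if there are
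none. A ring map $R\to R'$ gives $\hgt R\geq\hgt R'$. A commutative ring spectrum that
is $K(n)$-acyclic is $K(n+1)$-acyclic \cite{H}.

\item $\K$ is algebraic K-theory. For commutative $R$ we have
$\hgt\K(R)\leq\hgt R+1$ by \cite[Theorem A]{CMNN} and \cite[Theorem B]{LMMT}. The trace
is a map of commutative ring spectra $\K(R)\to(\Sm_\T R)^{h\T}$ \cite{BGT,NS}.

\item For a perfect field $k$ of characteristic $p$, we let $\Sp_k$ be its spherical
Witt vectors \cite[Example 5.2.7]{L2}. This commutative ring spectrum satisfies
$H\F_p\wedge\Sp_k\simeq Hk$ and $(H\Z\wedge\Sp_k)^\wedge_p\simeq HW(k)$.
\end{enumerate}

\chapter{Symmetric Powers}\label{ch:sym}

The smash powers of $\Sp$ relative to a polynomial ring are suspension spectra, so their
fixed points can be seen directly. They also have a universal property, which lets us
construct cohomology classes on them. We need both descriptions.

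\section{Symmetric Powers as Smash Powers}

\begin{dfn}
For a CW complex $X$, let $X^\diamond$ be the mapping cone of $X_+\to S^0$. It consists
of $X\times(0,\infty)$, a cone point $\rho$ at $0$, and the base point $\infty$. Using
strict orbits, put
\[
 Y_j(X)=(X^\diamond)^{\wedge j}/\Sigma_j,\qquad Y(X)=\bigvee_{j\geq0}Y_j(X).
\]
Then $Y(X)$ is the free based commutative monoid on $X^\diamond$, and its suspension
spectrum is a graded commutative algebra over $\Sp[\rho]$, with $\rho$ of weight one. We
regard $Y_j(X)$ as a space under $S^0$ by means of the point $\rho^j$.
\end{dfn}

\begin{lemma}\label{model}
There is an equivalence $\Sm_X^{\Sp[\rho]}\Sp\simeq\Sigma^\infty Y(X)$ of graded
commutative $\Sp[\rho]$-algebras. It is natural in $X$, and in particular equivariant
for any continuous group action on $X$.
\end{lemma}
\begin{proof}
The functor $Y$ is continuous. For $j>0$ the space $Y_j(*)$ is contractible, so
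$\Sigma^\infty Y(*)\simeq\Sp$, and we take the assembly map. If $X$ is a finite set,
$Y(X)$ is the $X$-fold smash power of $Y(*)$ over $\N_+$. This is the derived smash
power, because the inclusions $\rho\colon Y_j(*)\to Y_{j+1}(*)$ of subcomplexes exhibit
$Y(*)$ as a cell $\N_+$-module. So the assembly map is an equivalence for finite sets.
Both sides commute with filtered colimits of sets and with realization of simplicial
sets.
\end{proof}

\begin{lemma}\label{truncate}
For each $J\geq0$ there is a natural map of ungraded $\Sp[\rho]$-modules
\[
 Y(X)\to\Sp[\rho]/\rho^{J+1}\wedge Y_J(X)
\]
taking $1$ to $1\wedge\rho^J$. Here $\rho$ acts on the target through the first factor.
\end{lemma}
\begin{proof}
Send $y\in Y_i(X)$ to $\rho^i\wedge\rho^{J-i}y$ if $i\leq J$, and to the base point
otherwise.
\end{proof}

The next lemma is the form that the geometric diagonal of \cite{BDS} takes for these
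smash powers.

\begin{lemma}\label{diagonal}
Let a torus $T$ act freely and smoothly on a closed manifold $X$. Let $V\subset T$ be a
subgroup of finite order $q$, and let $j=\lfloor J/q\rfloor$. Then $Y_J(X)$ is a finite
$V$-CW complex, and there is a $T/V$-equivariant homeomorphism under $S^0$
\[
 Y_j(X/V)\cong Y_J(X)^V.
\]
\end{lemma}
\begin{proof}
By \cite{I}, $X$ is the realization of a finite simplicial set with $V$-action, and then
so is $Y_J(X)$. To define the map, replace each of $j$ points of $(X/V)^\diamond$ by the
product of the $q$ translates of a representative, and multiply by $\rho^{J-qj}$. A
point of $Y_J(X)$ other than the base point is a multiset of at most $J$ points in
$X\times(0,\infty)$. It is $V$-fixed exactly when it is a sum of orbits, and all orbits
have $q$ elements. So we have a continuous bijection of compact Hausdorff spaces.
\end{proof}

\section{A Cellular Filtration}

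In this section everything is localized at $p$, and $\Sym$ is the free graded
commutative ring spectrum functor.

\begin{lemma}\label{cells}
The map $\Sp[\rho]\to\Sp$ is the colimit of a sequence
$\Sp[\rho]=C_{-1}\to C_0\to C_1\to\cdots$ of graded commutative ring spectra with
$C_n=C_{n-1}\wedge_{\Sym U_n}\Sp$, where $U_n$ is concentrated in weight $p^n$.
\end{lemma}
\begin{proof}
A graded commutative ring spectrum $C$ with $\Sp$ in weight zero is augmented. Let
$\TAQ(C)$ be its graded spectrum of derived indecomposables. This functor preserves
colimits and takes $\Sym U$ to $U$. If $C$ vanishes in the positive weights below $j$,
then $C$ and $\TAQ(C)$ agree in weight $j$. Moreover $\TAQ(C)=\colim_l\Sigma^{-l}I_l$,
where $I_l$ is the augmentation ideal of the $l$-fold bar construction
$\Sm^C_{S^{l-1}}\Sp$ \cite{BM}.

For $C=\Sp[\rho]$, Lemma~\ref{model} identifies the weight $j$ part of $I_l$ with
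$Y_j=(S^l)^{\wedge j}/\Sigma_j$. This space is $(l-1)$-connected, as the simplicial
model $\Delta^l/\partial\Delta^l$ for $S^l$ shows. If $j$ is not a power of $p$, choose
$0<i<j$ with $\binom ji$ prime to $p$. The transfer for
$\Sigma_i\times\Sigma_{j-i}\subset\Sigma_j$ makes the $p$-local homology of $Y_j$ a
summand of that of $Y_i\wedge Y_{j-i}$, which is $(2l-1)$-connected. Hence
$\TAQ(\Sp[\rho])$ is concentrated in weights that are powers of $p$.

Assume that $\TAQ(C_{n-1})$ has this property and that $C_{n-1}$ vanishes in the
positive weights below $p^n$. Let $U_n$ be its part of weight $p^n$. Then $C_n$ vanishes
in positive weights up to and including $p^n$. Also $\TAQ(C_n)$, the cofiber of
$U_n\to\TAQ(C_{n-1})$, is again concentrated in powers of $p$. The lowest positive
weight in which $C_n$ is nonzero is therefore at least $p^{n+1}$. This continues the
induction and shows that the colimit is $\Sp$.
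\end{proof}

Put $\nu(j)=\sum_{n\geq0}\lfloor j/p^n\rfloor$.

\begin{prop}\label{extend}
Let a compact Lie group $\Gamma$ act on a CW complex $Z$ and on a $p$-local commutative
$\Sp[\tau]$-algebra $R$. Suppose that $\tau^a=0$ in $\pi_0F(Z_+,R)^{h\Gamma}$. Then for
every $j$ there is an equivariant map $Y_j(Z)\to R$ whose restriction to $S^0$ is
$\tau^{a\nu(j)}\in\pi_0R^{h\Gamma}$.
\end{prop}
\begin{proof}
For $-1\leq n\leq\infty$ let $\nu_n(j)=\sum_{0\leq i\leq n}\lfloor j/p^i\rfloor$. Since
$\nu_n(j+j')\geq\nu_n(j)+\nu_n(j')$, the Laurent monomials
\[
 \Pi_n=\{\rho^j\tau^l\mid j\geq0,\ l\geq-a\nu_n(j)\}
\]
form a commutative monoid, which we grade by $j$. Let $Q=F(Z_+,R)^{h\Gamma}$ and
$Q_n=Q\wedge_{\Sp[\tau]}\Sp[\Pi_n]$. This is a graded commutative $\Sp[\rho]$-algebra,
whose weight $j$ part is the free $Q$-module on $\rho^j\tau^{-a\nu_n(j)}$. In weight
$p^n$ the map $Q_{n-1}\to Q_n$ is multiplication by $\tau^a$ on $Q$, and so it is null.

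Start with the unit $C_{-1}=\Sp[\rho]\to Q_{-1}$. Given an algebra map
$C_{n-1}\to Q_{n-1}$, the composite $U_n\to C_{n-1}\to Q_{n-1}\to Q_n$ is null, and a
null-homotopy extends $C_{n-1}\to Q_n$ over $C_n$. In the colimit we obtain maps of
graded commutative $\Sp[\rho]$-algebras
\[
 \Sp\to Q_\infty\to F(Z_+,R\wedge_{\Sp[\tau]}\Sp[\Pi_\infty])^{h\Gamma}.
\]
By Lemma~\ref{model}, the adjoint is an equivariant $\Sp[\rho]$-algebra map
$Y(Z)\to R\wedge_{\Sp[\tau]}\Sp[\Pi_\infty]$. In weight $j$ the target is $R$, with
generator $\rho^j\tau^{-a\nu(j)}$, and $\rho^j$ is $\tau^{a\nu(j)}$ times this generator.
\end{proof}

\chapter{A Filtration of Complex Cobordism}\label{ch:mu}

We want a commutative ring spectrum in which $p$ is divisible by $\tau$, while $v_h$ is
divisible by as small a power of $\tau$ as possible. Filtering the Adams resolution of
$MU$ by connective covers gives the exponent $2p^h-1$, which would not suffice at $p=2$.
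A second resolution brings it down to $p^h$.

\section{Smash Powers over Graphs}

Write $H=H\F_p$. Let $v_i$ be the coefficient of $t^{p^i}$ in the $p$-series $[p](t)$ of
$MU$. Choose generators $\pi_*MU^\wedge_p=\Z_p[x_1,x_2,\dots]$ with $|x_i|=2i$ and
$x_{p^i-1}=v_i$. Put $x_0=p$ and $I=(x_0,x_1,\dots)$. A power of an ideal with exponent
$\leq0$ is the whole ring.

\begin{dfn}
For a map of commutative ring spectra $C\to H$ and an integer $w$, let
\[
 f^wC=\Tot\big((H^{\wedge_C(\bullet+1)})_{\geq2w}\big),
\]
where the subscript denotes the $2w$-connective cover. Let
\[
 \mathcal F^w=\Tot f^w(H^{\wedge_{MU}(\bullet+1)}).
\]
\end{dfn}

The terms of the double resolution are the smash powers of $H$ over complete bipartite
graphs, relative to $MU$. The tower of connective covers is lax symmetric monoidal, so
$\mathcal F^*$ is a filtered commutative ring spectrum. There is a ring map
$MU\to\mathcal F^0$.

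\begin{lemma}\label{exterior}
Suppose that $\pi_*C$ is the exterior algebra $\Lambda U$ on a graded $\F_p$-vector space
$U$ of finite type in positive odd degrees, with augmentation ideal $\mathfrak n$. Then
$f^0C\simeq C$, and $\pi_df^wC$ maps isomorphically onto
$\mathfrak n^{2w-d}\cap\pi_dC$.
\end{lemma}
\begin{proof}
The fiber of $C\to H$ is $1$-connective, so the Bousfield--Kan spectral sequence of
$H^{\wedge_C(\bullet+1)}$ converges strongly to $\pi_*C$. Its $E_2$-term is the
cohomology of the coalgebra $\pi_*(H\wedge_CH)$. The K\"unneth spectral sequence for this
coalgebra is concentrated in even degrees, so it has a filtration whose associated graded
is the divided power coalgebra on $\Sigma U$. The cohomology of the latter is
$\Lambda U$, with $\Lambda^sU$ in cohomological degree $s$. Hence
\[
 \dim E_2^{s,s+d}\leq\dim(\Lambda^sU)_d.
\]
Since the abutment is $\Lambda U$, equality holds and there are no differentials. The
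filtration of the abutment is multiplicative with first step $\mathfrak n$. Its $s$-th
step thus contains $\mathfrak n^s$, and equals it by counting dimensions. Passing to
$2w$-connective covers retains precisely the groups $E_2^{s,s+d}$ with $s+d\geq2w$.
\end{proof}

\begin{prop}\label{filtration}
We have $\mathcal F^0\simeq MU^\wedge_p$. The odd homotopy groups of $\mathcal F^w$
vanish, and $\pi_{2i}\mathcal F^w$ maps isomorphically onto
$I^{w-i}\cap\pi_{2i}MU^\wedge_p$.
\end{prop}
\begin{proof}
Let $C^\bullet=H^{\wedge_{MU}(\bullet+1)}$. Then $\pi_*C^\bullet$ is the cobar complex of
the Hopf algebra $\pi_*(H\wedge_{MU}H)$, which is exterior on classes $\sigma x_i$ of
degree $2i+1$ for $i\geq0$. The spectral sequence of $C^\bullet$ is the Adams spectral
sequence in $MU$-modules. It collapses, and gives the $I$-adic filtration of
$\pi_*MU^\wedge_p$ \cite{BL}.

Filter $\pi_*C^\bullet$ by powers of the augmentation ideals $\mathfrak n$. The
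associated graded is the cobar complex of a primitively generated exterior algebra.
Therefore $\mathfrak n^s/\mathfrak n^{s+1}$ has cohomology only in cohomological degree
$s$, and it lies in internal degrees $d\equiv s$ modulo $2$. By parity there are no
connecting maps. Lemma~\ref{exterior} now shows that $H^s(\pi_df^wC^\bullet)$ maps
isomorphically to $H^s(\pi_dC^\bullet)$ if $s\geq2w-d$, and is zero otherwise. These
groups vanish unless $d-s=2i$ is even, and then the condition reads $s\geq w-i$.
\end{proof}

\section{The Coefficients}

\begin{cor}\label{coeff}
Let $h\geq0$ and let $k$ be a perfect field of characteristic $p$. There are a $p$-local
commutative algebra $B$ over $MU\wedge\Sp[\tau]$, a $B$-module $N$, and a class
$1\in\pi_0N$ with the following properties.
\begin{enumerate}
\item $B/\tau$ is a commutative $Hk$-algebra.
\item In $\pi_*B$, the coefficient of $t^i$ in $[p](t)$ is divisible by $\tau^i$, and
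$v_h$ is a unit times $\tau^{p^h}$.
\item The self maps $v_0,\dots,v_{h-1}$ of the $B$-module $N$ are nilpotent.
\item The class $1$ identifies $\pi_*(N/\tau)$ with a quotient ring of $\pi_*(B/\tau)$.
This ring is an integral domain concentrated in even degrees.
\end{enumerate}
\end{cor}
\begin{proof}
The Rees construction $\mathcal R=\bigvee_{w\in\Z}\mathcal F^w$ is a commutative
$\Sp[\tau]$-algebra, with $\tau$ acting by the maps $\mathcal F^{w+1}\to\mathcal F^w$, and
$\mathcal R/\tau$ is the associated graded ring spectrum \cite[Section 3]{L1}. Let
$y_i\in\pi_{2i}\mathcal F^{i+1}$ be the lift of $x_i$, so that $x_i=\tau^{i+1}y_i$ in
$\pi_*\mathcal R$. By Proposition~\ref{filtration},
\[
 \pi_*(\mathcal R/\tau)=\F_p[y_0,y_1,\dots],
\]
and $\mathcal R/\tau$ is a commutative algebra over $\mathcal F^0/\mathcal F^1\simeq H$.
The coefficient of $t^i$ in $[p](t)$ lies in $I$ and has degree $2i-2$, so it lifts to
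$\mathcal F^i$. Take
\[
 B=\mathcal R[y_{p^h-1}^{-1}]\wedge\Sp_k,
\]
and let $N$ be the smash product over $B$ of the cofibers $B/y_{p^i-1}$ for $0\leq i<h$.
Then $\pi_*(N/\tau)$ is a polynomial ring over $k$ with one variable inverted.
\end{proof}

\chapter{Fixed Points and Euler Classes}\label{ch:fix}

Throughout this chapter $T=\T^r$, with $r\geq1$, acts freely and smoothly on a nonempty
closed manifold $X$. We let $V\subset T$ be the kernel of multiplication by $p$, and put
\[
 q=p^r,\qquad h=r-1,\qquad a=p^h.
\]
We take $B$ and $N$ from Corollary~\ref{coeff}. For $J\geq0$ we write $B_J=B/\tau^{J+1}$
and $N_J=N/\tau^{J+1}$. The latter is a module over the former.

\section{Inverting Euler Classes}

\begin{dfn}
Extend each nontrivial character of $V$ to a character of $T$. Let
$e\in\pi_*B^{hT}=\pi_*B[[t_1,\dots,t_r]]$ be the product of the Euler classes of these
$q-1$ characters. For a $B$-module $M$ with $T$-action, put
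\[
 \Phi M=M^{hV}\wedge_{B^{hT}}B^{hT}[e^{-1}].
\]
\end{dfn}

This is an exact, lax symmetric monoidal functor to $B$-modules with $T/V$-action, and
there is a natural map $M^{hT}\to(\Phi M)^{h(T/V)}$.

\begin{lemma}\label{localize}
If $j=\lfloor J/q\rfloor$, the diagonal induces an equivalence
\[
 \Phi N_J\wedge Y_j(X/V)\simeq\Phi(N_J\wedge Y_J(X))
\]
of $B$-modules with $T/V$-action under $\Phi N_J$.
\end{lemma}
\begin{proof}
Write $Y=Y_J(X)$. By Lemma~\ref{diagonal} we must consider the equivariant maps
\[
 \Phi N_J\wedge Y^V\to\Phi(N_J\wedge Y^V)\to\Phi(N_J\wedge Y).
\]
We may check on underlying spectra that they are equivalences. The first is one because
$Y^V$ is a finite complex. For the second, $Y/Y^V$ has finitely many $V$-cells, all of
type $V/V'$ with $V'$ a proper subgroup. Some nontrivial character of $V$ vanishes on
$V'$, so $e$ acts as zero on $(N_J\wedge V/V'_+)^{hV}\simeq N_J^{hV'}$.
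\end{proof}

\begin{lemma}\label{nonzero}
The class $\tau^J\cdot1\in\pi_0N_J$ has nonzero image in $\pi_0(\Phi N_J)^{h(T/V)}$.
\end{lemma}
\begin{proof}
We first show that $N_J^{hT}[e^{-1}]\to(\Phi N_J)^{h(T/V)}$ is an equivalence. Put
$M=N_J^{hV}$. Let $\lambda_i$ be the $p$-th power of the $i$-th standard character of
$T$, viewed as a character of $T/V$. Its Euler class $[p](t_i)$ is divisible by $\tau$,
so its $(J+1)$-st power vanishes in $\pi_*B_J^{hT}$. Hence
$M\to M\wedge S^{(J+1)\lambda_i}$ is null as a map of $B_J^{hV}$-modules with
$T/V$-action. It follows that $M$ is a retract of $M\wedge Z_+$, where
$Z=\prod_iS((J+1)\lambda_i)$ is a product of unit spheres. As $Z$ is a finite free
$T/V$-complex, the functor $(-\wedge Z_+)^{h(T/V)}$ preserves colimits. In particular it
commutes with inverting $e$, and the claim follows.

Since $\pi_*(N/\tau)$ is concentrated in even degrees, the $\tau$-adic filtration of
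$\pi_*N_J^{hT}$ has the $J+1$ quotients $\tau^i\cdot\pi_*(N/\tau)[[t_1,\dots,t_r]]$,
$0\leq i\leq J$. The power series ring is a domain, and $e$ is nonzero in it because its
leading term is a product of nonzero linear forms over $\F_p$. So $\tau^J\cdot1$ is
nonzero in $\pi_*N_J^{hT}$, and $e$ acts injectively there.
\end{proof}

\section{Roots of the $p$-Series}

An induction over the cells of $X$ would give the next result with an exponent that grows
with the dimension. We avoid this by using that the principal $T/V$-bundle $X/V\to X/T$
comes from a principal $T$-bundle.

\begin{prop}\label{roots}
We have $\tau^a=0$ in $\pi_0F((X/V)_+,\Phi B_J)^{h(T/V)}$.
\end{prop}
\begin{proof}
Call this ring spectrum $Q$, and let $E=(X/V)_{hT}$ be the Borel construction. Since
$X/V$ is a finite free $T/V$-complex, $Q\simeq F(E_+,B_J)[e^{-1}]$.

A character $\chi$ of $T$ determines two line bundles on $E$. One, $L_\chi$, is pulled
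back from $BT$. The other, $L'_\chi$, is pulled back from the line bundle
$X\times_T\chi$ on $X/T$. If $\chi$ is trivial on $V$, they are isomorphic, since then
$X\times_T\chi=(X/V)\times_{T/V}\chi$. Hence $\chi\mapsto L_\chi\otimes(L'_\chi)^{-1}$
factors through a homomorphism from the character group of $V$ to the group of
isomorphism classes of line bundles on $E$. For a character $\alpha$ of $V$, let
$\zeta_\alpha\in B_J^2(E)$ be the Euler class of the resulting bundle. Then
$[p](\zeta_\alpha)=0$.

The Euler class of $L'_\chi$ is nilpotent, as $X/T$ is a finite complex. So for
$\alpha\neq0$, the class $\zeta_\alpha$ differs by a nilpotent element from a factor of
$e$, and it is a unit in $\pi_*Q$. For $\alpha\neq\beta$ the difference
$\zeta_\alpha-\zeta_\beta$ is a unit multiple of $\zeta_{\alpha-\beta}$, and so it is a
unit too.

Write $[p](t)=\sum_{i\geq1}c_it^i$. Since $\tau^i$ divides $c_i$, this is a polynomial
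over $\pi_*B_J$, and in $\pi_*Q$ we have
\[
 \sum_{i=1}^{q-1}c_i\zeta_\alpha^{\,i}\equiv0\pmod{\tau^q}
\]
for each of the $q-1$ characters $\alpha\neq0$. The Vandermonde matrix
$(\zeta_\alpha^{\,i})$ is invertible, so $\tau^q$ divides $c_i$ for all $i<q$. This
applies to $c_a=v_h$, which is a unit times $\tau^a$. Since $q>a$ and $\tau$ is
nilpotent, $\tau^a=0$.
\end{proof}

\chapter{Red-shift}\label{ch:red}

We can now prove the main results. The substance is Theorem~\ref{lower}. The passage to
other groups and other rings is formal.

\section{Free Torus Actions}

\begin{thm}\label{lower}
Let $k$ be a perfect field of characteristic $p$, and let $T=\T^r$, with $r\geq1$, act
freely and smoothly on a nonempty closed manifold $X$. Then $(\Sm_XHk)^{hT}$ is not
$K(r-1)$-acyclic.
\end{thm}
\begin{proof}
Keep the notation of Chapter~\ref{ch:fix}, and let $\rho$ act on $B$ as $\tau$. By
Corollary~\ref{coeff}(1) and Lemma~\ref{model} there is an equivariant ring map
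\[
 \Sm_XHk\to\Sm_X^B(B/\tau)\simeq B\wedge_{\Sp[\rho]}Y(X).
\]
Hence the $B$-module $L=(N\wedge_{\Sp[\rho]}Y(X))^{hT}$ is also a module over
$(\Sm_XHk)^{hT}$. Let $1\in\pi_0L$ be the image of $1\in\pi_0N$.

Suppose that the theorem fails. Then $L$ is $K(h)$-acyclic, and we claim that
$L[v_h^{-1}]\simeq0$. The $MU$-module $P=MU_{(p)}[v_h^{-1}]/(v_0,\dots,v_{h-1})$ has the
same $p$-local acyclics as $K(h)$ \cite[Theorem 2.1]{Ra}. All terms in the bar
construction for $L\wedge_{MU}P$ therefore vanish, so that
$L[v_h^{-1}]/(v_0,\dots,v_{h-1})\simeq0$. The claim follows, because $v_0,\dots,v_{h-1}$
act nilpotently on $L$. Since $v_h$ is a unit times $\tau^a$, there is an $n\geq0$ with
\begin{equation}\label{dies}
 \tau^n\cdot1=0\quad\text{in }\pi_0L.
\end{equation}

Let $j=p^{n+1}-1$ and $J=q(j+1)-1$, so that $\lfloor J/q\rfloor=j$. By
Propositions~\ref{roots} and~\ref{extend} there is a $T/V$-equivariant map
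\[
 u\colon Y_j(X/V)\to\Phi B_J
\]
which restricts to $\tau^{a\nu(j)}$ on $S^0$. Consider the $B$-linear composite
\begin{align*}
 L&\to(N_J\wedge Y_J(X))^{hT}\to\Phi(N_J\wedge Y_J(X))^{h(T/V)}\\
  &\simeq(\Phi N_J\wedge Y_j(X/V))^{h(T/V)}\to(\Phi N_J)^{h(T/V)}.
\end{align*}
The first map comes from Lemma~\ref{truncate} and the equivalence from
Lemma~\ref{localize}. The last map is $u$ followed by the action of $\Phi B_J$ on
$\Phi N_J$. The composite takes $1$ to $\tau^{a\nu(j)}\cdot1$. By \eqref{dies} the class
$\tau^{n+a\nu(j)}\cdot1$ vanishes in the target, so Lemma~\ref{nonzero} gives
\[
 n+a\nu(j)\geq J+1=ap^{n+2}.
\]
However,
\[
 \nu(j)=\sum_{i=1}^{n+1}(p^i-1)\leq p^{n+2}-(n+1).
\]
Together these give $n\geq a(n+1)$, which is absurd.
\end{proof}

\section{Compact Lie Groups}

The upper bound has nothing to do with smash powers in particular. We include a proof in
order to state equalities.

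\begin{lemma}\label{upper}
If a compact Lie group $G$ of rank $r\geq1$ acts on a commutative ring spectrum $R$, then
$\hgt R^{hG}\leq\hgt R+r$.
\end{lemma}
\begin{proof}
For $G=\T$, the identity of $R$ extends to an equivariant ring map $\Sm_\T R\to R$. With
the trace we get a ring map $\K(R)\to R^{h\T}$, so $\hgt R^{h\T}\leq\hgt R+1$. By
induction the lemma holds for tori.

In general let $n>\hgt R+r$. Then $n\geq1$, so $p$-completion does not affect
$K(n)$-homology, and we complete $R$. Let $T$ be a maximal torus of $G$. Let $G'$ be the
preimage in the normalizer $N_GT$ of a Sylow $p$-subgroup of $N_GT/T$. Since $G/N_GT$ has
Euler characteristic $1$, that of $G/G'$ is prime to $p$. The transfer \cite{BG} then
makes $R^{hG}$ a retract of $R^{hG'}=(R^{hT})^{h(G'/T)}$.

We know that $R^{hT}$ is $K(n)$-acyclic, and $G'/T$ is a finite $p$-group. So it suffices
to show that $S^{hC_p}$ is $K(n)$-acyclic whenever $C_p$ acts on a $K(n)$-acyclic
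commutative ring spectrum $S$. The homotopy orbits are acyclic. So is $S^{tC_p}$, because
the Tate diagonal and the multiplication give a ring map
$S\to(S^{\wedge p})^{tC_p}\to S^{tC_p}$ \cite[III.1, IV.1]{NS}.
\end{proof}

\begin{dfn}
A commutative ring spectrum $A$ of finite height \emph{has full red-shift} if
\[
 \hgt\,(\Sm_XA)^{hG}=\hgt\,(\Sm_XA)^{tG}=\hgt A+r
\]
for every compact Lie group $G$ of rank $r\geq1$ and every nonempty finite free $G$-CW
complex $X$.
\end{dfn}

\begin{thm}\label{main}
Let $p$ be any prime. The following commutative ring spectra have full red-shift.
\begin{enumerate}
\item Every nonzero connective $A$ such that $p$ is nilpotent in $\pi_0A$. In particular,
$H\F_p$.
\item Every $K(1)$-acyclic connective $A$ such that $\pi_0A$ maps to $W(k)$ for some
perfect field $k$ of characteristic $p$. In particular, $H\Z$.
\item The spectrum $\K(A)$, whenever $A$ has full red-shift. In this case
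$\hgt\K(A)=\hgt A+1$.
\end{enumerate}
\end{thm}
\begin{proof}
The fiber of $(\Sm_XA)^{hG}\to(\Sm_XA)^{tG}$ is a colimit of suspensions of the
$A$-module $\Sm_XA$. It is thus $K(n)$-acyclic for $n>\hgt A$. In view of this and
Lemma~\ref{upper}, we only need the lower bounds for the homotopy fixed points.

(1) Here $\hgt A=-1$. Choose a map $A\to Hk$ with $k$ the algebraic closure of a residue
field of $\pi_0A$, and a maximal torus $T=\T^r$ in $G$. The principal $T$-bundle
$X\to X/T$ has compact base, so there is a $T$-map from $X$ to $X'=(S^{2l-1})^r$ for some
$l$. We obtain ring maps
\[
 (\Sm_XA)^{hG}\to(\Sm_XA)^{hT}\to(\Sm_{X'}Hk)^{hT},
\]
and the target has height at least $r-1$ by Theorem~\ref{lower}.

For the other two parts, suppose given a map of commutative ring spectra
$A'\to(\Sm_\T A)^{h\T}$. This is a $\T$-equivariant map $A'\to\Sm_\T A$. Applying $\Sm_X$
and taking homotopy fixed points gives a ring map
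\[
 (\Sm_XA')^{hG}\to(\Sm_{X\times\T}A)^{h(G\times\T)}.
\]
Hence, if $A$ has full red-shift, then
\begin{equation}\label{step}
 \hgt\,(\Sm_XA')^{hG}\geq\hgt A+r+1.
\end{equation}

(2) These rings have height $0$ and map to $HW(k)$. By (1) and \eqref{step} it is enough
to give a map of commutative ring spectra $HW(k)\to(\Sm_\T Hk)^{h\T}$. Quillen's
equivalence $\K(\F_p)^\wedge_p\simeq H\Z_p$ \cite{Q} and the trace give an equivariant map
$H\Z\to\Sm_\T H\F_p$. Since the perfect field $k$ has no higher Hochschild homology over
$\F_p$, the collapse $\Sm_\T\Sp_k\to\Sp_k$ is a $p$-adic equivalence. So
$\Sm_\T Hk\simeq(\Sm_\T H\F_p)\wedge\Sp_k$, with trivial action on the second factor. We
get a map $H\Z\wedge\Sp_k\to(\Sm_\T Hk)^{h\T}$, and its $p$-completion is the map we want.

(3) Apply \eqref{step} to the trace. With Lemma~\ref{upper} we find
\[
 \hgt A+r+1\leq\hgt\,(\Sm_X\K(A))^{hG}\leq\hgt\K(A)+r\leq\hgt A+r+1.\qedhere
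\]
\end{proof}

The case $X=G$ is the one Rognes asked about.

\begin{cor}
Let $G$ be a compact Lie group of rank $r\geq1$, and let $\K^{(m)}$ be $m$-fold iterated
algebraic K-theory, with $m\geq0$. At every prime,
\[
 \hgt\,(\Sm_G\K^{(m)}(\F_p))^{hG}=m+r-1
 \qquad\text{and}\qquad
 \hgt\,(\Sm_G\K^{(m)}(\Z))^{hG}=m+r.
\]
The same holds for the Tate constructions.
\end{cor}

\section{Afterthoughts: the Hypotheses}

\begin{rem}
Neither hypothesis on $X$ can be omitted. If $X$ is a point or $EG$, then
$(\Sm_XH\F_p)^{hG}=F(BG_+,H\F_p)$ has height $-1$. In contrast, every nonempty finite
$G$-subcomplex of $EG$ gives height $r-1$, however highly connected it is.
\end{rem}

\begin{rem}
For any connective commutative ring spectrum $A$ with $p$ not a unit in $\pi_0A$, the
proof of Theorem~\ref{main}(1) shows that $\hgt\,(\Sm_XA)^{hG}\geq r-1$. To go higher we
have used maps from $A$ to fixed points of smash powers of a field. Without such a map
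the method does not determine the height.
\end{rem}

\end{document}
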